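\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cantor}{\mathfrak{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}

\title{Rigidity of Jones actions beyond Thompson's group $V$}
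\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Through Jones' technology, a group isomorphism $K\to K\times K$ gives actions of Thompson's groups $F\subseteq T\subseteq V$ on $K$. De Nicola Larsen proved that isomorphisms between the groups $K\rtimes V$ preserve supports up to a centre-valued morphism, and asked what happens for $F$ and $T$.

Among all groups of homeomorphisms satisfying the hypotheses of Rubin's theorem, we determine exactly which ones have this rigidity property for every local action. The group $T$ has it, and for $T$ and $V$ we extend it to epimorphisms. The group $F$ does not have it, and we prove the structure theorem that takes its place.

As applications, we classify the unrestricted twisted wreath products of $T$ and $F$ over the dyadic rationals. We also compute the automorphism groups of the untwisted ones for $T$ and $V$, which answers a second question of De Nicola Larsen.
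\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jones' technology \cite{Jones} produces actions of Thompson's groups $F\subseteq T\subseteq V$ from very little data. In the category of groups, the data can be taken to be an isomorphism $R=(R_0,R_1):K\to K^2$, and the result is a \emph{Jones action} of $V$ on $K$. The associated semidirect products include the groups of Tanushevski \cite{Tan}, the extensions of $V$ by discrete loop groups, and the restricted and unrestricted wreath products over the set $\QQ_2$ of dyadic rationals in $[0,1)$.

Each element of $K$ has a support in the Cantor space $\cantor=\{0,1\}^{\mathbb N}$. Building on work of Brothier \cite{BroI,BroII}, De Nicola Larsen \cite{DNL} proved that every isomorphism $\theta$ from $G=K\rtimes V$ to $\wt G=\wt K\rtimes V$ is \emph{spatial modulo the centre}. This means that there are an isomorphism $\theta^0:G\to\wt G$, a morphism $\zeta:G\to Z\wt G$ and a homeomorphism $\varphi$ such that
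\begin{equation}\label{eq:spatial}
\theta=\theta^0\cdot\zeta,\qquad \theta^0(K)=\wt K,\qquad \supp(\theta^0(a))=\varphi(\supp(a))\quad\text{for all }a\in K.
\end{equation}
The introduction of \cite{DNL} asks how much of this theorem, and of its applications, survives for $F$ and $T$. In this article we answer that question, and we identify the property of the acting group on which \eqref{eq:spatial} depends.

\subsection{Main results}

We replace $V\curvearrowright\cantor$ by an arbitrary \emph{Rubin action} $H\curvearrowright X$, that is, a faithful and locally dense action on a locally compact Hausdorff space without isolated points. We replace Jones actions by \emph{local actions} $H\curvearrowright K$ (Definition \ref{def:local}). In a local action, elements of $K$ have supports and can be cut along open covers, and an element of $H$ does not change them outside its own support. Every Jones action is a local action of $V\curvearrowright\cantor$, of $T\curvearrowright\RR/\ZZ$ and of $F\curvearrowright(0,1)$. Formula \eqref{eq:spatial} makes sense in this generality, with $\varphi:X\to\wt X$.

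We say that $H$ \emph{has detours} if, for all $h\in H$, $x\in X$ and $y\in X\setminus\{x,hx\}$, some element of $H$ agrees with $h$ near $x$ and with the identity near $y$.

\begin{main}\label{thm:A}
For a Rubin action $H\curvearrowright X$, the following are equivalent.
\begin{enumerate}
\item The space $X$ is compact and $H$ has detours.
\item For every local action $H\curvearrowright K$, every automorphism of $K\rtimes H$ is spatial modulo the centre.
\end{enumerate}
Suppose that these conditions hold. Let $\wt H\curvearrowright\wt X$ be a Rubin action with $\wt X$ compact or connected, and let $G=K\rtimes H$ and $\wt G=\wt K\rtimes\wt H$ come from local actions. Then every isomorphism $G\to\wt G$ is spatial modulo the centre.

If moreover $H$ is simple, then every epimorphism $G\to\wt G$ is a product $\theta^0\cdot\zeta$ of two morphisms, where $\zeta$ is centre-valued, $\theta^0(K)\subseteq\wt K$, and some homeomorphism $\varphi:X\to\wt X$ satisfies $\supp(\theta^0(a))\subseteq\varphi(\supp(a))$ for all $a\in K$.
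\end{main}

Condition (1) holds for $T$, for $V$, and for every minimal topological full group of the Cantor space (Lemma \ref{lem:detours}). For Jones actions of $V$ we recover the theorem of \cite{DNL} and extend it to epimorphisms. For $T$, supports have to be measured on the circle: the statement on $\cantor$ is false (Example \ref{eg:T}).

For $F$, the conclusion \eqref{eq:spatial} fails already among Jones actions. To state what replaces it, put
\[Z_R:=\{z\in ZK \mid R_0(z)=R_1(z)=z\},\]
which is a central subgroup of $K\rtimes V$. Let $K^-$ and $K^+$ consist of the elements of $K$ whose support in $\cantor$ avoids $11\cdots$ and $00\cdots$, respectively. Let $P$ consist of those supported in $\{00\cdots,11\cdots\}$. If $x\in(0,1)$ is outside the support of $a\in K$, then cutting at $x$ gives $a=a_{<x}\,a_{>x}$, with $a_{<x}\in K^-$ and $a_{>x}\in K^+$. Finally, let $G_{(0,1)}$ be the group of elements of $G=K\rtimes F$ with compact support in $(0,1)$.

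\begin{main}\label{thm:B}
Let $\theta:K\rtimes F\to\wt K\rtimes F$ be an isomorphism between groups coming from Jones actions. Then one of the following holds.
\begin{enumerate}
\item We have $\theta(K)=\wt K$. Moreover, there are a homeomorphism $\varphi$ of $(0,1)$ and morphisms $\lambda:K^-\to Z_{\wt R}$ and $\rho:K^+\to Z_{\wt R}$ such that $\theta(a)$ agrees with $\lambda(a_{<x})\rho(a_{>x})$ near $\varphi(x)$, for all $a\in K$ and $x\in(0,1)\setminus\supp(a)$.
\item The isomorphism $\theta$ maps the derived subgroup of $G_{(0,1)}$ into $\wt P$, and $\theta^{-1}$ maps that of $\wt G_{(0,1)}$ into $P$. In particular, both $P$ and $\wt P$ contain copies of $F$.
\end{enumerate}
\end{main}

So the morphism $\zeta$ splits into two morphisms, one for each side, and the acting group can be exchanged with a subgroup sitting at the endpoints. Both phenomena occur (Examples \ref{eg:sum} and \ref{eg:swap}).

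Some obvious isomorphisms between groups coming from Jones actions are constructed in \cite[Subsection 3.2]{DNL}. For $T$ and $F$ they often give a complete classification. Call $R$ \emph{diffuse} if no element of $K$ has a single eventually constant sequence as its support. All twisted loop groups are diffuse, because their supports are clopen.

\begin{main}\label{thm:C}
Let $R$ and $\wt R$ be diffuse. Suppose that $H=T$, or that $H=F$ and the groups $Z_R$, $Z_{\wt R}$ are trivial. Then $K\rtimes H\cong\wt K\rtimes H$ if and only if
\[\wt R_{\sigma(i)}=\kappa R_i\kappa^{-1}\circ\ad(\wt b)\quad\text{for } i=0,1,\]
for some isomorphism $\kappa:K\to\wt K$, some permutation $\sigma$ of $\{0,1\}$ and some $\wt b\in\wt K$.
\end{main}

Wreath products are not diffuse, and we treat them separately. For $\beta\in\aut(\Gamma)$ and $H\in\{F,T,V\}$, let $G_H(\beta)=\prod_{\QQ_2}\Gamma\rtimes H$ be the unrestricted wreath product twisted by $\beta$. Call $\beta$ and $\wt\beta\in\aut(\wt\Gamma)$ \emph{outer conjugate} if $\wt\beta$ and $\gamma\beta\gamma^{-1}$ differ by an inner automorphism, for some isomorphism $\gamma:\Gamma\to\wt\Gamma$. This relation classifies the groups $G_V(\beta)$ \cite[Subsection 4.3]{DNL}.

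\begin{main}\label{thm:D}
We have $G_T(\beta)\cong G_T(\wt\beta)$ if and only if $\beta$ and $\wt\beta$ are outer conjugate. We have $G_F(\beta)\cong G_F(\wt\beta)$ if and only if $\beta$ and $\wt\beta$ are outer conjugate or interlaced (Definition \ref{def:interlaced}). Interlacing forces both $\Gamma$ and $\wt\Gamma$ to contain $F$. There are non-isomorphic groups $\Gamma$ and $\wt\Gamma$ with $G_F(\mathrm{id}_\Gamma)\cong G_F(\mathrm{id}_{\wt\Gamma})$.
\end{main}

In \cite[Section 5]{DNL}, the automorphism group of $G=G_V(\mathrm{id}_\Gamma)$ is decomposed into six factors $A_1,\dots,A_6$, with $A_6=\mathrm{Hom}(G,ZG)$. The factor $A_5$ consists of the support-preserving automorphisms that fix $\oplus_{\QQ_2}\Gamma$ and $V$ pointwise. Questions 1.1 and 1.2 of \cite{DNL} ask whether $A_5$ is non-trivial when $\Gamma=\ZZ/2\ZZ$. We show that it is always trivial.

\begin{main}\label{thm:E}
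Let $\Gamma$ be a non-trivial group, $H\in\{T,V\}$ and $G=G_H(\mathrm{id}_\Gamma)$. Then
\[\aut(G)\cong\Big(\Big(\prod_{\QQ_2\setminus\{0\}}\Gamma\ \times\ (Z\Gamma)^d\Big)\rtimes\aut(\Gamma)\Big)\rtimes \mathrm N_H.\]
Here $d=2$ for $T$ and $d=1$ for $V$, and $\mathrm N_H$ is the group of homeomorphisms of $X$ that normalise $H$ and preserve $\QQ_2$. The factors $A_5$ and $A_6$ of \cite{DNL} are trivial for every $\Gamma$.
\end{main}

The analogue of $A_5$ for a twisted wreath product can be non-trivial (Remark \ref{rmk:exotic}).

\subsection{Other rigidity results}

The closest results are those of \cite{BroI,BroII,DNL} for $V$. Brothier studied isomorphisms between \emph{restricted} wreath products of $F$ and $T$ in \cite{BroFS}. Zhao \cite{Zhao} studied surjective endomorphisms of the labelled Thompson group $V(\Gamma)$, and showed that it is Hopfian exactly when $\Gamma$ is.

When $K$ and $\wt K$ are trivial, the homeomorphism $\varphi$ is the content of Rubin's theorem \cite{Rub,BEM}, which we use. Rubin and Rybicki \cite{RR} proved a reconstruction theorem for another class of non-faithful actions, those of groups of equivariant homeomorphisms on orbit spaces.

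In \cite{DNL}, the subgroup $K$ is recognised using the simplicity of $V$ and the splitting $K\cong K\times K$. Neither is available to us, and we use a dynamical argument instead (Proposition \ref{prop:base}). We then show that a \emph{singular support} is preserved even when the support is not (Theorem \ref{thm:sing}). That proof adapts a commutator argument from \cite{BroII} and \cite[Subsection 3.1]{DNL}. Lemma \ref{lem:swindle} is a classical device for unrestricted wreath products, see \cite{Neu}. The elementary automorphisms in Theorem \ref{thm:E} are modelled on those of \cite{BroI,DNL}.

\subsection{Plan of the article}

Section \ref{sec:prelim} introduces local actions. Section \ref{sec:general} analyses morphisms between the resulting groups and proves Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:thompson}, Theorem \ref{thm:D} in Section \ref{sec:wreath}, and Theorem \ref{thm:E} in Section \ref{sec:aut}. References to \cite{DNL} follow the numbering of the arXiv version.

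\section{Preliminaries}\label{sec:prelim}

We write $[f,g]=fgf^{-1}g^{-1}$, and $G'$ for the derived subgroup of $G$. We will use the identity behind Higman's double commutator trick:
\begin{equation}\label{eq:higman}
[[f,k],g]=[f,g]\quad\text{whenever $kfk^{-1}$ commutes with $g$.}
\end{equation}

\subsection{Rubin actions}

Let $X$ be a non-empty locally compact Hausdorff space without isolated points. Put $X^+:=X$ if $X$ is compact. Otherwise let $X^+:=X\cup\{\infty\}$ be the one-point compactification. Let $H\leq\Homeo(X)$. The support $\supp(h)$ of $h\in H$ is the closure in $X^+$ of the set of points moved by $h$. For $U\subseteq X^+$ we put $H_U:=\{h\in H\mid\supp(h)\subseteq U\}$. We say that $h$ \emph{displaces} $U$ if $hU\cap U=\emptyset$.

The action is a \emph{Rubin action} if, for every open $U\subseteq X$ and every $x\in U$, the closure of $H_Ux$ is a neighbourhood of $x$. The actions $F\curvearrowright(0,1)$, $T\curvearrowright\RR/\ZZ$ and $V\curvearrowright\cantor$ are examples \cite{BEM}.

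\begin{theorem}[Rubin \cite{Rub}, see also \cite{BEM}]\label{thm:rubin}
If $H\curvearrowright X$ and $\wt H\curvearrowright\wt X$ are Rubin actions, then every isomorphism $H\to\wt H$ is conjugation by a unique homeomorphism $X\to\wt X$.
\end{theorem}

The arguments in the next lemma are standard.

\begin{lemma}\label{lem:rubin}
Let $H\curvearrowright X$ be a Rubin action and let $N$ be a normal subgroup of $H$.
\begin{enumerate}
\item If $N$ moves $x$, then $\overline{Nx}$ is a neighbourhood of $x$, and $N\cap H_X\neq\{e\}$.
\item The closures of the $H$-orbits partition $X$ into infinite clopen sets, which we call the minimal sets. Every open or closed invariant subset of $X$ is a union of minimal sets, and so is clopen.
\item If $A$ and $B$ are commuting normal subgroups of $N$, then no point is moved by both.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $k\in N$ displacing an open neighbourhood $U\subseteq X$ of $x$. For each $f\in H_U$, the element $[f,k]\in N\cap H_X$ agrees with $f$ on $U$.

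(2) If $y\in\overline{Hx}$, then $\overline{Hy}$ is a neighbourhood of $y$, so it meets $Hx$. Hence $\overline{Hy}=\overline{Hx}$, and the assertions follow.

(3) First, for non-empty open $U\subseteq X$, no term $H_U^{(n)}$ of the derived series is trivial. Indeed, by induction we can take $k\neq e$ in $H_U^{(n)}$, a non-empty open set $W\subseteq U$ displaced by $k$, and $f\neq e$ in $H_W^{(n)}$. Then $[f,k]\neq e$.

Now suppose that $A$ and $B$ both move $x$. Choose an open neighbourhood $U\subseteq X$ of $x$ that is displaced by an element of $A$ and by an element of $B$. Identity \eqref{eq:higman} gives $H_U'\subseteq N$, and then $H_U''\subseteq A\cap B$. So $H_U'''$ is trivial, a contradiction.
\end{proof}

\subsection{Local actions}

Fix a Rubin action $H\curvearrowright X$. If $H$ acts on a group $K$, we let $G:=K\rtimes H$ act on $X^+$ through its quotient $H$.

\begin{definition}\label{def:local}
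A \emph{local action} is an action of $H$ on a group $K$, together with a closed set $\supp(a)\subseteq X^+$ for each $a\in K$, satisfying the axioms below. Here $a,b\in K$, $h\in H$, $g\in G$, and $K_U:=\{a\in K\mid\supp(a)\subseteq U\}$.
\begin{enumerate}
\item[(L1)] $\supp(a)=\emptyset$ if and only if $a=e$, and $\supp(ab^{-1})\subseteq\supp(a)\cup\supp(b)$.
\item[(L2)] $\supp(gag^{-1})=g(\supp(a))$ and $\supp([h,a])\subseteq\supp(h)$.
\item[(L3)] $K_{U\cup W}=K_UK_W$ for all open $U,W\subseteq X^+$.
\end{enumerate}
\end{definition}

Each $K_U$ is a normal subgroup of $K$. We write $a\equiv_x b$, and say that $a$ and $b$ \emph{agree near} $x$, if they are congruent modulo $K_{X^+\setminus\{x\}}$. We extend supports to $G$ by $\supp(ah):=\supp(a)\cup\supp(h)$. The elements supported in a set $U$ then form the subgroup $G_U:=K_U\rtimes H_U$.

\begin{lemma}\label{lem:local}
Let $f,g\in G$.
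\begin{enumerate}
\item We have $\supp(fgf^{-1})=f(\supp(g))$.
\item If $g\in G_U$ and $fU=U$, then $[f,g]\in G_U$. Elements with disjoint supports commute.
\item Let $(U_i)$ be an open cover of $X^+$, and let $a_i\in K$ satisfy $a_i\equiv_xa_j$ for all $x\in U_i\cap U_j$. Then there is a unique $a\in K$ with $a\equiv_xa_i$ for all $i$ and all $x\in U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is clear for $f\in H$. For $f\in K$ we have $f(ah)f^{-1}=(faf^{-1})[f,h]h$. This gives one inclusion, and the other follows by using $f^{-1}$.

The first part of (2) follows from (1). If $f$ and $g$ have disjoint supports, it shows that $[f,g]$ is supported in both supports, so $[f,g]=e$.

Uniqueness in (3) follows from (L1). For existence, relabel so that $X^+$ is covered by compact sets $C_i\subseteq U_i$ with $1\le i\le n$. Suppose that $a\equiv_xa_i$ whenever $i<m$ and $x\in C_i$, and put $C:=\bigcup_{i<m}C_i$. The support of $a^{-1}a_m$ avoids $C\cap C_m$. By (L3) we can write $a^{-1}a_m=b_1b_2$, with $b_1\in K_{X^+\setminus C}$ and $b_2\in K_{X^+\setminus C_m}$. Then $ab_1=a_mb_2^{-1}$ has the required property on $C\cup C_m$, and we conclude by induction.
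\end{proof}

\begin{definition}
The \emph{singular support} $\sing(g)$ of $g\in G$ is the set of $x\in X$ having no open neighbourhood $U\subseteq X$ such that $g$ centralises $G_U$.
\end{definition}

By Lemma \ref{lem:local}(2), $\sing(g)\subseteq\supp(g)$. If $g$ centralises $G_U$ with $U\subseteq X$ open, then $g$ displaces no non-empty open subset of $U$, so it fixes $U$ pointwise. In particular the centraliser of $G_X$ lies in $K$, and so does $ZG$.

\subsection{Jones actions}

We recall what we need from \cite[Section 3]{DNL}. Let $R=(R_0,R_1):K\to K^2$ be an isomorphism. For binary words $u$, define $R_u$ by $R_\epsilon=\mathrm{id}$ and $R_{ui}=R_i\circ R_u$. Let $\cantor_u$ be the cylinder of sequences with prefix $u$. If $\cantor_{u_1},\dots,\cantor_{u_n}$ partition $\cantor$, then $(R_{u_1},\dots,R_{u_n}):K\to K^n$ is an isomorphism. The Jones action of $V$ is determined by
\begin{equation}\label{eq:jones}
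R_{w}(vav^{-1})=R_u(a)\quad\text{whenever } v(ux)=wx\text{ for all }x\in\cantor.
\end{equation}
Let $\supp_R(a)$ be the set of sequences all of whose prefixes $u$ satisfy $R_u(a)\neq e$. It is closed, and it satisfies (L1) and the first part of (L2).

The map $R_u$ restricts to an isomorphism from $\{a\mid\supp_R(a)\subseteq\cantor_u\}$ onto $K$, whose inverse we denote by $j_u$. For each $n$ we have
\begin{equation}\label{eq:cut}
a=\prod_{|u|=n}j_uR_u(a),\qquad\supp_R(j_uR_u(a))=\supp_R(a)\cap\cantor_u.
\end{equation}

For $H=V$, $T$, $F$ we take $X=\cantor$, $\RR/\ZZ$, $(0,1)$, respectively. In the last case $X^+=\RR/\ZZ$ and $\infty=0$. Let $S:\cantor\to X^+$ be the identity for $V$, and the binary expansion map for $T$ and $F$. Put $\supp(a):=S(\supp_R(a))$.

This defines a local action of $H$. Indeed, if $S(x)\notin\supp(v)$, then $v$ is the identity on a cylinder containing $x$, so $x\notin\supp_R([v,a])$ by \eqref{eq:jones}. Axiom (L3) follows from \eqref{eq:cut} with $n$ large.

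\section{Groups constructed from a local action}\label{sec:general}

Throughout this section, $G=K\rtimes H$ and $\wt G=\wt K\rtimes\wt H$ come from local actions of Rubin actions $H\curvearrowright X$ and $\wt H\curvearrowright\wt X$.

We call an epimorphism $\theta:G\to\wt G$ \emph{regular} if $\theta^{-1}(\wt K)=K$. A regular epimorphism induces an isomorphism $H\to\wt H$. By Theorem \ref{thm:rubin}, there is then a unique homeomorphism $\varphi:X\to\wt X$ with $\varphi(gx)=\theta(g)\varphi(x)$ for all $g\in G$ and $x\in X$.

\subsection{Recognising the base group}

\begin{proposition}\label{prop:base}
If $\wt X$ is compact or connected, then every epimorphism $\theta:G\to\wt G$ satisfies $\theta(K_X)\subseteq\wt K$. In particular, $\theta(K)\subseteq\wt K$ if $X$ is compact.
\end{proposition}

\begin{proof}
Let $G$ act on $\wt X$ through $\theta$. The image of $K$ in $\wt H$ is a normal subgroup. For open $U\subseteq X^+$, let $O(U)$ be the open set of points of $\wt X$ moved by $K_U$. We must show that $O(X)=\emptyset$.

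By (L3) and compactness of supports, $O$ preserves arbitrary unions. By Lemmas \ref{lem:local}(2) and \ref{lem:rubin}(3), it sends disjoint sets to disjoint sets. The set $Y:=O(X^+)$ is open and invariant, hence clopen. So $Y$ is compact or connected.

Fix $y\in Y$. There is a largest open set $U\subseteq X^+$ with $y\notin O(U)$. Its complement is non-empty, and it cannot contain two points, because they would have disjoint neighbourhoods. Let $p(y)$ be its unique point. Then $p^{-1}(U)=O(U)$ for every open $U$. Hence $p:Y\to X^+$ is continuous and $G$-equivariant.

Since $K$ acts trivially on $X^+$, the map $p$ is constant on the closure of each $K$-orbit. By Lemma \ref{lem:rubin}(1), it is locally constant. So $p(Y)$ is a finite $H$-invariant set. All orbits in $X$ are infinite, and therefore $O(X)=p^{-1}(X)=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Suppose that each of $X$ and $\wt X$ is compact or connected. If an isomorphism $\theta:G\to\wt G$ is not regular, then neither space is compact, and the normal subgroups $\theta(G_X)$ and $\wt G_{\wt X}$ intersect trivially. In particular, they commute.
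\end{theorem}

\begin{proof}
By symmetry we may assume that $\theta(K)\not\subseteq\wt K$. Then $X$ is not compact, by Proposition \ref{prop:base}. Let $N$ be the image of $K$ in $\wt H$, and let $Y\neq\emptyset$ be the clopen set of points that $N$ moves.

Let $g\in G_X$. We have $K=K_X\cdot K_{X^+\setminus\supp(g)}$. The first factor acts trivially on $\wt X$, and the second centralises $g$. Hence $\supp(\theta(g))$ is $N$-invariant, and the image of $g$ in $\wt H$ centralises $N$. By Lemma \ref{lem:rubin}(3), the group $G_X$ fixes $Y$ pointwise.

Suppose that $\wt X$ is compact. Then $\theta^{-1}(\wt K)\subseteq K$ by Proposition \ref{prop:base}. The kernel of the action of $G$ on $\wt X\setminus Y$ contains $K$. If it were larger, it would contain a non-trivial $h\in H_X$, by Lemma \ref{lem:rubin}(1). This $h$ would act trivially on all of $\wt X$, giving $h\in\theta^{-1}(\wt K)\subseteq K$, which is absurd. So $H$ has a Rubin action on the compact space $\wt X\setminus Y$. As $X$ is not compact, this contradicts Theorem \ref{thm:rubin}.

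Thus $\wt X$ is connected and not compact, and $Y=\wt X$. If $g\in G_X$ and $\theta(g)\in\wt G_{\wt X}$, then $\supp(\theta(g))$ is a compact $N$-invariant subset of $\wt X$. It is open by Lemma \ref{lem:rubin}(1), so it is empty, and $g=e$.
\end{proof}

\begin{remark}
The hypothesis on $\wt X$ cannot be dropped here or in Theorem \ref{thm:A}. The group $G=(\oplus_{\QQ_2}V)\rtimes V$ comes from a Jones action. It also has a Rubin action on $\QQ_2\times\cantor$, where $\QQ_2$ is discrete. The identity map $G\to\{e\}\rtimes G$ is not regular.
\end{remark}

\subsection{Isomorphism structure}

In the two proofs below we identify $\wt X$ with $X$ using $\varphi$. Thus $g$ and $\theta(g)$ act on $X$ in the same way.

\begin{theorem}\label{thm:sing}
If $\theta:G\to\wt G$ is a regular epimorphism, then $\sing(\theta(g))\subseteq\varphi(\sing(g))$ for all $g\in G$. Equality holds if $\theta$ is an isomorphism.
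\end{theorem}

\begin{proof}
Suppose that $g$ centralises $G_U$, where $U\subseteq X$ is open, and let $x\in U$. Recall that $g$ fixes $U$ pointwise. Choose $k\in H_U$ displacing an open neighbourhood $W\subseteq U$ of $x$, and put $C:=\supp(k)$. We show that $\theta(g)$ centralises $\wt G_W$.

Let $b\in G$ satisfy $\theta(b)\in\wt G_W$. The image of $b$ in $H$ lies in $H_U$, and $K=K_{X^+\setminus C}\,K_U$. So $b=b_1b_2$, with $b_1\in K_{X^+\setminus C}$ and $b_2\in G_U$.

By Lemma \ref{lem:local}(2), the element $d:=[g,b]=[g,b_1]$ is supported outside $C$, so it commutes with $k$. Hence $\supp(\theta(d))$ is $k$-invariant. The same lemma shows that $\theta(d)=[\theta(g),\theta(b)]$ is supported in $W$, which $k$ displaces. Therefore $\theta(d)=e$.

For an isomorphism, the reverse inclusion comes from $\theta^{-1}$.
\end{proof}

\begin{theorem}\label{thm:structure}
Suppose that $X$ is compact and that $H$ has detours. Let $\theta:G\to\wt G$ be a regular epimorphism. Then there is a unique morphism $\zeta:G\to Z\wt G$, trivial on $H$, such that $\theta^0(g):=\theta(g)\zeta(g)^{-1}$ satisfies
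\[\supp(\theta^0(a))\subseteq\varphi(\supp(a))\quad\text{for all }a\in K.\]
If $\theta$ is an isomorphism, then so is $\theta^0$, and equality holds.
\end{theorem}

\begin{proof}
\textbf{Claim 1:} If $a\in K$, $g\in G$ and $x,gx\notin\supp(a)$, then $\theta(gag^{-1})\equiv_{gx}\theta(a)$.

For each $y\in\supp(a)$, choose $h_y\in H$ that agrees with $g$ near $x$ and with the identity near $y$. The open sets $U_y:=X\setminus(\supp(h_y)\cup\{x,gx\})$ cover $\supp(a)$. By (L3), $a$ is a product of elements of the groups $K_{U_y}$. The claim is multiplicative in $a$, so we may assume that $a\in K_{U_y}$ for a single $y$.

Now $h_y$ commutes with $a$. Hence $\theta(gag^{-1})=f\theta(a)f^{-1}$, where $f:=\theta(gh_y^{-1})$ acts as the identity near $gx$. By Theorem \ref{thm:sing}, $\theta(a)$ centralises $\wt G_W$ for some open neighbourhood $W$ of $gx$. Using (L3), write $f=f_1f_2$ with $f_1\in\wt G_{X\setminus\{gx\}}$ and $f_2\in\wt K_W$. Then $[f,\theta(a)]=[f_1,\theta(a)]$ is supported in $X\setminus\{gx\}$. This proves the claim.

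Call a subset of $X$ \emph{small} if it contains no minimal set. The support of a central element is closed and invariant. So Lemma \ref{lem:rubin}(2) gives:
\begin{equation}\label{eq:small}
\text{a central element of $G$ or $\wt G$ with small support is trivial.}
\end{equation}

\textbf{Claim 2:} If $a\in K$ has small support, then there is a unique $\zeta(a)\in Z\wt G$ such that $\zeta(a)\equiv_x\theta(a)$ for all $x\notin\supp(a)$.

The open sets $g(X\setminus\supp(a))$, for $g\in G$, cover $X$. Attach the element $\theta(gag^{-1})$ to the set indexed by $g$. These elements agree on overlaps: for indices $g_1$ and $g_2$, apply Claim 1 to $g_2^{-1}g_1$ and conjugate by $\theta(g_2)$. By Lemma \ref{lem:local}(3), they glue to an element $\zeta(a)\in\wt K$. Conjugation by $\theta(G)=\wt G$ permutes the data, so $\zeta(a)$ is central by the uniqueness in that lemma. Uniqueness in the claim follows from \eqref{eq:small}.

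By uniqueness, $\zeta(gag^{-1})=\zeta(a)$ for all $g\in G$. By \eqref{eq:small}, $\zeta$ is a morphism on $K_U$ whenever $U$ is small.

There are finitely many minimal sets. Removing one point from each of them, in two disjoint ways, gives small open sets $U_1$ and $U_2$ that cover $X$. Then $K=K_{U_1}K_{U_2}$, and we put
\[\zeta(a_1a_2h):=\zeta(a_1)\zeta(a_2)\quad\text{for } a_i\in K_{U_i},\ h\in H.\]
This is well defined, because the two morphisms agree on $K_{U_1}\cap K_{U_2}$. Invariance under conjugation by $K$ makes it a morphism on $K$. It agrees with the previous $\zeta$ on $K_U=K_{U\cap U_1}K_{U\cap U_2}$ for every small open set $U$, in particular for $U=hU_i$. So it is invariant under conjugation by $H$, and it is a morphism on $G$.

Let $a\in K$ and $x\notin\supp(a)$. Write $a=a_1a_2$ with $a_i\in K_{U_i\setminus\{x\}}$. Claim 2 gives $\theta(a)\equiv_x\zeta(a)$, which is the required inclusion of supports. By \eqref{eq:small}, this inclusion determines $\zeta$ on each $K_{U_i}$, so $\zeta$ is unique.

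Finally, let $\theta$ be an isomorphism, and construct $\psi^0$ in the same way from $\psi:=\theta^{-1}$. For $a\in K_{U_i}$, the element $a^{-1}\psi^0\theta^0(a)$ is central and supported in $U_i$, so it is trivial. Thus $\psi^0\theta^0$ is the identity on $K$, and likewise $\theta^0\psi^0$ is the identity on $\wt K$. This gives equality of supports. Since $\theta^0$ and $\theta$ induce the same isomorphism $H\to\wt H$, the morphism $\theta^0$ is an isomorphism.
\end{proof}

\subsection{The criterion for rigidity}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (1), and let $\wt X$ be compact or connected. Every isomorphism $G\to\wt G$ is regular by Theorem \ref{thm:dichotomy}. By Proposition \ref{prop:base}, an epimorphism induces a surjection $H\to\wt H$, so it is regular if $H$ is simple. Theorem \ref{thm:structure} now gives (2) and the remaining assertions about $G\to\wt G$.

It remains to show that (2) fails when (1) does. Suppose first that $X$ is not compact. Let $K:=H$, with the trivial action, and give every non-trivial element the support $\{\infty\}$. This is a local action. The automorphism exchanging the factors of $G=H\times H$ is not regular, so it is not spatial modulo the centre.

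Suppose now that $X$ is compact, and that the definition of detours fails for $h_0$, $x_0$ and $y\notin\{x_0,h_0x_0\}$. Put $L:=H_{X\setminus\{y\}}$. Let $\Omega$ be the set of germs $[h]_x$, with $h\in H$ and $x\in X$. The group $H$ acts on $\Omega$ by $k[h]_x=[kh]_x$. Define an equivariant map
\[r:\Omega\sqcup H/L\to X,\qquad r([h]_x)=hx,\quad r(hL)=hy.\]
An element $k\in H$ fixes every $\omega$ with $r(\omega)\notin\supp(k)$.

Let $K:=\prod_\Omega\ZZ\times\bigoplus_{H/L}\ZZ$, viewed as a group of functions on $\Omega\sqcup H/L$. Let $\supp(a)$ be the closure of $\{r(\omega)\mid a(\omega)\neq0\}$. Axioms (L1) and (L2) follow from the previous paragraph. For (L3), write a compact subset of $U\cup W$ as the union of compact sets $C_1\subseteq U$ and $C_2\subseteq W$, and restrict a function to $r^{-1}(C_1)$ and to its complement.

Let $s\in\prod_\Omega\ZZ$ be the indicator function of $\{[l]_{x_0}\mid l\in L\}$. It is $L$-invariant. So there is an $H$-equivariant morphism $\eta:\bigoplus_{H/L}\ZZ\to\prod_\Omega\ZZ$ sending the basis vector $1_L$ to $s$. The map
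\[(a,b)\mapsto(a+\eta(b),b)\]
extends to an automorphism $\theta$ of $G$ that fixes $H$ pointwise.

Suppose that $\theta$ satisfies \eqref{eq:spatial}. Every singleton is the support of an element of $K$, and $\theta^0$ commutes with conjugation by $H$. So $\varphi$ commutes with $H$, and $\varphi=\mathrm{id}$ by Theorem \ref{thm:rubin}. Applying \eqref{eq:spatial} to $(0,1_L)$, we find that $s$ coincides with an $H$-invariant function outside $r^{-1}(y)$. However, the germs $[e]_{x_0}$ and $[h_0]_{x_0}$ lie in the same orbit and outside $r^{-1}(y)$, and $s$ takes the values $1$ and $0$ on them. This is a contradiction.
\end{proof}

\section{Jones actions of Thompson's groups}\label{sec:thompson}

We use the following standard facts \cite{CFP}. The groups $T$, $V$ and $F'$ are simple. We have $F'=F_{(0,1)}$, this group contains a copy of $F$, and the slopes at $0$ and $1$ identify $F/F'$ with $\ZZ^2$. Any two compact intervals with dyadic endpoints are related by an increasing \emph{dyadic} homeomorphism, meaning a piecewise linear one that preserves the dyadic rationals, has dyadic breakpoints and has slopes in $2^\ZZ$.

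\subsection{The groups $T$ and $V$}

A subgroup of $\Homeo(\cantor)$ is \emph{full} if it contains every homeomorphism that agrees locally with its elements.

\begin{lemma}\label{lem:detours}
The group $T$ has detours. Every full subgroup $H\leq\Homeo(\cantor)$ that acts minimally, such as $V$, defines a Rubin action and has detours.
\end{lemma}

\begin{proof}
Let $h\in T$ and $y\notin\{x,hx\}$. Choose closed arcs $I$ and $J$ with dyadic endpoints, containing $x$ and $y$ in their respective interiors, with $J$ disjoint from $I\cup hI$. Use $h$ on $I$, the identity on $J$, and dyadic homeomorphisms on the two remaining arcs.

Now let $H$ be full and minimal. If $hx\neq x$ and $I$ is a small clopen neighbourhood of $x$, then $H$ contains the involution equal to $h$ on $I$, to $h^{-1}$ on $hI$, and to the identity elsewhere. These involutions show that $H_Ux=Hx\cap U$ for every open $U\ni x$, so the action is a Rubin action. They also provide detours when $hx\neq x$. If $hx=x$, write $h=(hk^{-1})k$ with $kx\notin\{x,y\}$, and treat the two factors separately.
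\end{proof}

So every part of Theorem \ref{thm:A} applies to Jones actions of $T$ and $V$. In the next two examples, $A$ is a non-trivial abelian group, and on groups of functions we use $R_i(a)(x)=a(ix)$.

\begin{example}\label{eg:T}
Let $Q_0$ and $Q_1$ be the sets of sequences that are eventually $0$ and eventually $1$. Put $K:=\oplus_{Q_0\cup Q_1}A$ and $\wt K:=\oplus_{Q_0}A^2$. The map $S$ identifies $Q_0$ and $Q_1$ as $T$-sets, so $K\rtimes T\cong\wt K\rtimes T$.

The singletons in $\cantor$ that occur as supports form two $T$-orbits for $K$, and one for $\wt K$. So no isomorphism satisfies \eqref{eq:spatial} with supports measured in $\cantor$. The relation in Theorem \ref{thm:C} preserves these supports up to exchanging $0$ and $1$. Hence diffuseness cannot be dropped from that theorem.
\end{example}

\subsection{The group $F$}

In this subsection $X=(0,1)$ and $G=K\rtimes F$ comes from a Jones action. Thus $P=K_{\{\infty\}}$. By \eqref{eq:jones}, the group $Z_R$ is central in $G$. Its non-trivial elements have support $X^+$.

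\begin{lemma}\label{lem:singF}
Let $a\in K$, and let $J\subseteq(0,1)$ be a non-empty open interval disjoint from $\sing(a)$. Then there is a unique $z\in Z_R$ with $a\equiv_xz$ for all $x\in J$. Moreover, the centraliser of $G_X$ in $G$ is $P\times Z_R$.
\end{lemma}

\begin{proof}
Two elements of $Z_R$ that agree near one point are equal. Since $J$ is connected, we may therefore assume that $a$ centralises $G_J$.

Consider the words $u$ with $S(\cantor_u)\subseteq J$. For any two of them, $u$ and $w$, some $v\in F_J$ satisfies $v(ux)=wx$ for all $x$. By \eqref{eq:jones}, the element $z:=R_u(a)$ is independent of $u$. In particular, $R_i(z)=R_{ui}(a)=z$. Since $a$ centralises $j_u(K)$, we have $z\in ZK$. So $z\in Z_R$, and $R_u(a^{-1}z)=e$ for all these words $u$. This proves the first assertion.

An element centralising $G_X$ lies in $K$, so it lies in $PZ_R$ by the case $J=X$. Conversely, $P$ centralises $G_X$ by Lemma \ref{lem:local}(2). Finally, $P\cap Z_R$ is trivial.
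\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\theta$ is not regular. Theorem \ref{thm:dichotomy} and Lemma \ref{lem:singF} give $\theta(G_X)\subseteq\wt P\times Z_{\wt R}$. Hence $\theta(G_X')\subseteq\wt P$, and similarly for $\theta^{-1}$. Since $G_X'$ contains $F'$, case (2) holds.

Suppose that $\theta$ is regular. If $a\in K$ and an open interval $J\subseteq(0,1)$ avoids $\supp(a)$, then $\theta(a)$ agrees with a unique element of $Z_{\wt R}$ on $\varphi(J)$, by Theorem \ref{thm:sing} and Lemma \ref{lem:singF}. For $a\in K^-$, let $\lambda(a)$ be this element for $J=(1-\varepsilon,1)$, with $\varepsilon$ small. For $a\in K^+$, define $\rho(a)$ using $J=(0,\varepsilon)$. By uniqueness, $\lambda$ and $\rho$ are morphisms.

If $x\notin\supp(a)$, then $\supp(a_{<x})$ avoids an interval $(x-\varepsilon,1)$, and $\supp(a_{>x})$ avoids an interval $(0,x+\varepsilon)$. Hence $\theta(a)\equiv_{\varphi(x)}\lambda(a_{<x})\rho(a_{>x})$.
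\end{proof}

\begin{example}\label{eg:sum}
Let $K:=\oplus_{\QQ_2}A$, and let $\wt K$ be the loop group of locally constant maps $\cantor\to A$. View the elements of $\wt K$ as right-continuous step functions on $[0,1)$ with dyadic jumps. The formula
\[\theta(a)(x):=\sum_{q\leq x}a(q)\]
defines an $F$-equivariant isomorphism $K\to\wt K$, so $K\rtimes F\cong\wt K\rtimes F$. Here $\lambda(a)=\sum_qa(q)$ and $\rho=0$. No isomorphism between these groups is spatial modulo the centre, since supports in $K$ are finite and non-empty supports in $\wt K$ are infinite. By contrast, the corresponding extensions of $V$ are not isomorphic \cite{BroII}.
\end{example}

\subsection{Classification of diffuse actions}

We use a theorem of Brin \cite[Theorem 1]{Brin}. It implies that an orientation-preserving homeomorphism of $(0,1)$ normalising $F$, or of $\RR/\ZZ$ normalising $T$, is dyadic on each compact subinterval.

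\begin{proof}[Proof of Theorem \ref{thm:C}]
The stated relation yields an isomorphism $K\rtimes V\to\wt K\rtimes V$ by \cite[Subsection 3.2]{DNL}. The automorphism of $V$ that it induces is either the identity or conjugation by the map exchanging the digits $0$ and $1$. So it restricts to an isomorphism $K\rtimes H\to\wt K\rtimes H$.

Conversely, let $\theta:K\rtimes H\to\wt K\rtimes H$ be an isomorphism. If $H=T$, we replace $\theta$ by $\theta^0$, so that it preserves supports on $K$. If $H=F$, then $P$ is trivial by diffuseness and \eqref{eq:cut}, so $\theta$ is regular. In this case $\sing(a)=\supp(a)\cap(0,1)$ for all $a$ in $K$ or $\wt K$, by Lemma \ref{lem:singF}. So $\theta$ preserves supports inside $(0,1)$, by Theorem \ref{thm:sing}.

Exchanging $\wt R_0$ and $\wt R_1$ composes $\varphi$ with $x\mapsto1-x$, so we may assume that $\varphi$ preserves orientation. By Brin's theorem, there are words $w$ and $\wt w$, with $S(\cantor_w)$ and $S(\cantor_{\wt w})$ inside $(0,1)$, such that $\varphi(S(wx))=S(\wt wx)$ for all $x\in\cantor$.

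For any word $u$, the preimage under $S$ of $S(\cantor_u)\cup\{0\}$ consists of $\cantor_u$ and finitely many eventually constant sequences. So diffuseness and \eqref{eq:cut} give
\[j_u(K)=K_{S(\cantor_u)}=K_{S(\cantor_u)\cup\{0\}},\]
and similarly for $\wt K$. It follows that $\theta(j_{wu}(K))=\wt j_{\wt wu}(\wt K)$. Thus each $\kappa_u:=\wt R_{\wt wu}\circ\theta\circ j_{wu}$ is an isomorphism $K\to\wt K$. From $j_w(a)=j_{w0}(R_0a)\,j_{w1}(R_1a)$ we get
\[\wt R_i\circ\kappa_\epsilon=\kappa_i\circ R_i\quad\text{for }i=0,1.\]

Fix $i$, and choose $v\in F$ with $v(wx)=wix$ for all $x$. Then $j_{wi}=\ad(v)\circ j_w$. Write $\theta(v)=c\cdot\varphi v\varphi^{-1}$ with $c\in\wt K$. Since $\varphi v\varphi^{-1}$ sends $\wt wx$ to $\wt wix$, formula \eqref{eq:jones} gives $\kappa_i=\ad(b_i)\circ\kappa_\epsilon$, where $b_i:=\wt R_{\wt wi}(c)$.

With $\kappa:=\kappa_\epsilon$, we obtain $\wt R_i=\ad(b_i)\circ\kappa R_i\kappa^{-1}$. Since $R$ is onto, there is $\wt b\in\wt K$ with $\kappa R_i\kappa^{-1}(\wt b)=b_i$ for both values of $i$. This gives the relation.
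\end{proof}

\section{Classification of wreath products}\label{sec:wreath}

Let $H\in\{F,T,V\}$ and regard $\QQ_2$ as a subset of $X^+$. For $V$, it is the set of eventually zero sequences. For $v\in H$ and $x\in\QQ_2$, let $2^{-n(v,x)}$ be the right slope of $v$ at $x$. Given $\beta\in\aut(\Gamma)$, the group $G_H(\beta)=K\rtimes H$ is defined by
\[K=\prod_{\QQ_2}\Gamma,\qquad (vav^{-1})(vx)=\beta^{n(v,x)}(a(x)).\]
This is a Jones action, and $\supp(a)$ is the closure of $\{x\mid a(x)\neq e\}$ \cite[Subsection 4.2]{DNL}. We write $\Gamma_x=K_{\{x\}}$ for the coordinate subgroup at $x\in\QQ_2$.

Put $D:=\QQ_2\setminus\{0\}$. For $H=F$ we have $P=\Gamma_0$. The quotient
\[\cW(\beta):=G_F(\beta)/P=\prod_D\Gamma\rtimes F\]
also comes from a local action, with the same description of supports.

\subsection{Coordinate subgroups}

\begin{lemma}\label{lem:swindle}
Let $v\in H$, and let $Q\subseteq\QQ_2$ be a union of infinite orbits of $\langle v\rangle$. Then every $a\in\prod_Q\Gamma$ equals $[b,v]$ for some $b\in\prod_Q\Gamma$.
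\end{lemma}

\begin{proof}
The equation reads $b(vx)=a(vx)\,\beta^{n(v,x)}(b(x))$. Set $b=e$ at one point of each orbit, and solve recursively in both directions.
\end{proof}

\begin{lemma}\label{lem:coord}
Let $\Gamma$ be non-trivial, and let $\theta$ be a regular isomorphism $G_H(\beta)\to G_H(\wt\beta)$ or $\cW(\beta)\to\cW(\wt\beta)$. Then $\varphi$ permutes $\QQ_2\cap X$, and $\theta(\Gamma_x)=\wt\Gamma_{\varphi(x)}$ for all $x\in\QQ_2\cap X$.
\end{lemma}

\begin{proof}
Let $a\in\Gamma_x$ be non-trivial, and let $U\subseteq X$ be an open neighbourhood of $x$. Choose $k\in\theta^{-1}(\wt G_{\varphi(U)})$ displacing an open neighbourhood $W\subseteq U$ of $x$. Choose $v\in H_W$ under which $x$ has an infinite orbit. By Lemma \ref{lem:swindle}, $a=[b,v]$ for some $b\in K_W$.

By \eqref{eq:higman} we have $a=[[b,k],v]$. Both $\theta(b)$ and $\theta(v)$ preserve $\varphi(U)$, so $\theta(a)\in\wt G_{\varphi(U)}$ by Lemma \ref{lem:local}(2). As $U$ was arbitrary, $\supp(\theta(a))=\{\varphi(x)\}$. Hence $\varphi(x)\in\QQ_2$ and $\theta(a)\in\wt\Gamma_{\varphi(x)}$. The same argument applies to $\theta^{-1}$.
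\end{proof}

We denote by $\kappa_x:\Gamma\to\wt\Gamma$ the isomorphism given by $\theta:\Gamma_x\to\wt\Gamma_{\varphi(x)}$.

\subsection{The classification}

Let $\delta:\Gamma\rtimes_\beta\ZZ\to\ZZ$ be the projection, and let $t$ be the generator of the factor $\ZZ$. Then $\beta$ and $\wt\beta$ are outer conjugate exactly when some isomorphism $\Gamma\rtimes_\beta\ZZ\to\wt\Gamma\rtimes_{\wt\beta}\ZZ$ carries $\delta$ to $\wt\delta$.

Define a morphism $\chi$ on $G_F(\beta)$ and on $\cW(\beta)$ by $\chi(av):=n(v,0)$. The map $av\mapsto(a(0)t^{n(v,0)},\,a|_D\,v)$ is an isomorphism
\begin{equation}\label{eq:fibre}
G_F(\beta)\cong\{(g,w)\in(\Gamma\rtimes_\beta\ZZ)\times\cW(\beta)\mid\delta(g)=\chi(w)\}.
\end{equation}

\begin{definition}\label{def:interlaced}
The automorphisms $\beta$ and $\wt\beta$ are \emph{interlaced} if there are a group $E$, epimorphisms $\mu,\wt\mu:E\to\ZZ$, and isomorphisms
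\begin{align*}
\Gamma\rtimes_\beta\ZZ&\cong\{(f,\wt w)\in E\times\cW(\wt\beta)\mid\wt\mu(f)=\wt\chi(\wt w)\},\\
\wt\Gamma\rtimes_{\wt\beta}\ZZ&\cong\{(f,w)\in E\times\cW(\beta)\mid\mu(f)=\chi(w)\},
\end{align*}
under which $\delta$ becomes $(f,\wt w)\mapsto\mu(f)$ and $\wt\delta$ becomes $(f,w)\mapsto\wt\mu(f)$.
\end{definition}

In this situation $\Gamma$ contains a copy of $\ker\wt\chi\leq\cW(\wt\beta)$, and hence of $F$. The same holds for $\wt\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
The last assertion is Example \ref{eg:swap} below. We prove the two equivalences.

\textbf{Sufficiency.} Send $av\in G_H(\beta)$ to $fv$, where $f(vx)=a(vx)t^{n(v,x)}$. This embeds $G_H(\beta)$ in the untwisted wreath product $\prod_{\QQ_2}(\Gamma\rtimes_\beta\ZZ)\rtimes H$. The image consists of the elements $fv$ with $\delta(f(vx))=n(v,x)$ for all $x$. So outer conjugate automorphisms give isomorphic groups.

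If $\beta$ and $\wt\beta$ are interlaced, then \eqref{eq:fibre} identifies both $G_F(\beta)$ and $G_F(\wt\beta)$ with
\[\{(f,w,\wt w)\in E\times\cW(\beta)\times\cW(\wt\beta)\mid\mu(f)=\chi(w),\ \wt\mu(f)=\wt\chi(\wt w)\}.\]

\textbf{Regular isomorphisms.} Let $H\in\{F,T\}$, and let $\theta:G_H(\beta)\to G_H(\wt\beta)$ be a regular isomorphism. For $T$, every isomorphism is regular. We may assume that $\Gamma$ is non-trivial. Take $x=1/2$. For $v\in H$ fixing $x$, conjugating $\Gamma_x$ by $v$ and applying $\theta$ shows that
\[\kappa_x\,\beta^{n(v,x)}\,\kappa_x^{-1}\quad\text{and}\quad\wt\beta^{\,n(\varphi v\varphi^{-1},\varphi(x))}\]
differ by an inner automorphism.

At a dyadic point, the germs of the stabiliser form a free abelian group with basis $l,r$. Here $r$ is trivial on the left and has slope $1/2$ on the right, and $l$ is its mirror image. Each is the contracting generator of the group of germs that are trivial on one side. So conjugation by $\varphi$ either preserves $l$ and $r$ or exchanges them. In the first case, $\kappa_x\beta\kappa_x^{-1}$ and $\wt\beta$ differ by an inner automorphism. In the second case, $\beta$ and $\wt\beta$ are both inner. In both cases they are outer conjugate.

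\textbf{Other isomorphisms.} Suppose that an isomorphism $G_F(\beta)\to G_F(\wt\beta)$ is not regular, and use it to identify the two groups with a single group $G$. The group $G_X=K_X\rtimes F'$ is perfect, by Lemma \ref{lem:swindle} applied to elements of $F'$ with no fixed point in a given compact subinterval. The same holds for $\wt G_X$. So Theorem \ref{thm:B} gives $G_X\subseteq\wt P$ and $\wt G_X\subseteq P$.

Consider the normal subgroup $M:=\{av\mid a(0)=e,\ n(v,0)=0\}$. We have
\begin{equation}\label{eq:M}
\ker\chi=P\times M,\qquad (G/P,\chi)\cong(\cW(\beta),\chi),\qquad(G/M,\chi)\cong(\Gamma\rtimes_\beta\ZZ,\delta).
\end{equation}
The group $M$ centralises $P$, and hence $\wt G_X$. By Lemma \ref{lem:singF}, $M\subseteq\wt P\times Z_{\wt R}$. The projection $p:M\to Z_{\wt R}\subseteq ZG$ vanishes on $[M,G]$. This subgroup contains $F'$, and it contains $\prod_D\Gamma$ by Lemma \ref{lem:swindle}. So $p$ factors through the slope at $1$, and it extends to a morphism $p:G\to ZG$ that is trivial on $K$.

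Since $ZG\subseteq K$, the map $g\mapsto gp(g)^{-1}$ is an automorphism of $G$ that preserves $P$ and $\chi$. Replacing $M$ by its image, we keep \eqref{eq:M} and obtain $M\subseteq\wt P$. In the same way we obtain a normal subgroup $\wt M\subseteq P$ satisfying the analogue of \eqref{eq:M}.

Put $E:=G/M\wt M$. Both $\chi$ and $\wt\chi$ vanish on $M\wt M$, so they induce epimorphisms $\mu,\wt\mu:E\to\ZZ$. The normal subgroups $M\wt M$ and $\wt P$ have intersection $M$ and product $\ker\wt\chi$. Hence $G/M$ is the fibre product of $(E,\wt\mu)$ and $(G/\wt P,\wt\chi)$ over $\ZZ$. This is the first isomorphism of Definition \ref{def:interlaced}, and the second follows by symmetry.
\end{proof}

The next example uses an infinitely iterated wreath product, a familiar construction in the theory of branch groups. We write $\cW(\Gamma)$ for $\cW(\mathrm{id}_\Gamma)$, so that $G_F(\mathrm{id}_\Gamma)=\Gamma\times\cW(\Gamma)$.

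\begin{example}\label{eg:swap}
Consider the rooted tree of finite words over the alphabet $D$. An automorphism $g$ of this tree has a local permutation $g_u$ of $D$ at each vertex $u$, defined by $g(ux)=g(u)g_u(x)$. For $i\in\ZZ/2\ZZ$, let $\Lambda_i$ consist of the automorphisms $g$ such that:
\begin{itemize}
\item every $g_u$ lies in $F$;
\item each ray from the root contains only finitely many vertices $u$ with $|u|\equiv i\pmod 2$ and $g_u\neq e$.
\end{itemize}
This is a group, because $(gh)_u=g_{h(u)}h_u$. Decomposing at the root gives $\Lambda_i\cong\cW(\Lambda_{i+1})$. Therefore
\[G_F(\mathrm{id}_{\Lambda_0})\cong\Lambda_0\times\Lambda_1\cong G_F(\mathrm{id}_{\Lambda_1}).\]

We claim that $\Lambda_0\not\cong\Lambda_1$. First, every isomorphism $\cW(\Gamma)\to\cW(\wt\Gamma)$ is regular. Otherwise, by Theorem \ref{thm:dichotomy}, it would embed $F'$ in the centraliser of $\cW(\wt\Gamma)_X$, which lies in the abelian group $\prod_DZ\wt\Gamma$.

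Let $\Lambda_i(u)$ be the subgroup fixing every vertex that does not have prefix $u$. Then $\Lambda_i(u)=\prod_{x\in D}\Lambda_i(ux)\rtimes F$. Suppose that $\theta:\Lambda_0\to\Lambda_1$ is an isomorphism. Applying Lemma \ref{lem:coord} level by level gives a tree automorphism $\psi$ with $\theta(\Lambda_0(u))=\Lambda_1(\psi u)$ for all $u$. These subgroups are pairwise distinct, and $g\Lambda_i(u)g^{-1}=\Lambda_i(gu)$. Hence $\theta(g)=\psi g\psi^{-1}$ for all $g$.

Choose $v\neq e$ in $F$ fixing $1/2$. Let $g$ have local permutation $v$ at each vertex of odd depth on the ray $(1/2,1/2,\dots)$, and trivial local permutations elsewhere. Then $g\in\Lambda_0$. But $\psi g\psi^{-1}$ fixes a ray and has a non-trivial local permutation at each vertex of odd depth on it. So it is not in $\Lambda_1$, a contradiction.

In particular, the isomorphism $G_F(\mathrm{id}_{\Lambda_0})\cong G_F(\mathrm{id}_{\Lambda_1})$ is not regular, and falls under case (2) of Theorem \ref{thm:B}.
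\end{example}

\section{Automorphisms of untwisted wreath products}\label{sec:aut}

Let $\Gamma$ be non-trivial, $H\in\{T,V\}$ and $G=G_H(\mathrm{id}_\Gamma)$. Every automorphism of $G$ is regular. By Lemma \ref{lem:coord}, it determines $\varphi\in\mathrm N_H$ and automorphisms $\kappa_x$ of $\Gamma$, for $x\in\QQ_2$. We first show that these data determine it on the whole of $K$.

\begin{proposition}\label{prop:pointwise}
The group $G$ is perfect, and every $\theta\in\aut(G)$ satisfies
\[\theta(a)(\varphi(x))=\kappa_x(a(x))\quad\text{for all }a\in K,\ x\in\QQ_2.\]
\end{proposition}

\begin{proof}
Fix $x\in\QQ_2$ and put $K^x:=\{a\in K\mid a(x)=e\}$, so that $K=\Gamma_x\times K^x$. Choose $v\in T$ whose only fixed point on the circle is $x$. All other orbits of $v$ are infinite. By Lemma \ref{lem:swindle}, every element of $K^x$ has the form $[b,v]$ with $b\in K^x$. The groups $K^x$ generate $K$, and $H$ is perfect, so $G$ is perfect.

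The formula holds on $\Gamma_x$ by definition. It remains to show that the morphism
\[\eta:K^x\to\Gamma,\qquad\eta(a):=\theta(a)(\varphi(x)),\]
is trivial. Since $K^x$ centralises $\Gamma_x$, the group $\theta(K^x)$ centralises $\Gamma_{\varphi(x)}$. So $\eta$ takes values in $Z\Gamma$. The element $\theta(v)$ fixes $\varphi(x)$ and the action is untwisted, so $\eta(vbv^{-1})$ is conjugate in $\Gamma$ to $\eta(b)$. These two central elements are therefore equal. Thus $\eta([b,v])=e$ for all $b\in K^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Proposition \ref{prop:pointwise} shows at once that $A_5$ and $A_6$ are trivial. For the decomposition we follow the scheme of \cite[Section 5]{DNL}.

The morphism $\aut(G)\to\mathrm N_H$, $\theta\mapsto\varphi$, has a section given by the automorphisms $av\mapsto(a\circ\varphi^{-1})\cdot\varphi v\varphi^{-1}$. On its kernel, the morphism $\theta\mapsto\kappa_0$ has a section given by the coordinatewise action of $\aut(\Gamma)$. It remains to describe the group $\mathcal A$ of automorphisms with $\varphi=\mathrm{id}$ and $\kappa_0=\mathrm{id}$.

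Let $\theta\in\mathcal A$, and write $\theta(v)=c_v\cdot v$ with $c_v\in K$. For $v,w\in H$ and $x\in\QQ_2$ we have
\begin{equation}\label{eq:cocycle}
c_{vw}(vx)=c_v(vx)\,c_w(x),\qquad\kappa_{vx}=\ad(c_v(vx))\circ\kappa_x.
\end{equation}
So $v\mapsto c_v(0)$ is a morphism $\Stab_H(0)\to Z\Gamma$.

Put $n_1:=n$. For $H=T$, define $n_2$ in the same way from left slopes. The maps $n_1(\cdot,0),\dots,n_d(\cdot,0)$ identify the abelianisation of $\Stab_H(0)$ with $\ZZ^d$. For $T$ this holds because the stabiliser is $F$. For $V$ it holds because the kernel of $n_1(\cdot,0)$ is a directed union of copies of $V$.

For $z\in(Z\Gamma)^d$, the chain rule shows that
\[s_z(av):=a\,c^z_v\,v,\qquad c_v^z(vx):=\prod_{i=1}^dz_i^{\,n_i(v,x)},\]
defines an element of $\mathcal A$, and that $z\mapsto s_z$ is a morphism. There is a unique $z$ such that, after replacing $\theta$ by $\theta\circ s_z^{-1}$, we have $c_v(0)=e$ for all $v\in\Stab_H(0)$.

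Since $H$ is transitive on $\QQ_2$, formula \eqref{eq:cocycle} then shows that $f(v0):=c_v(v0)$ defines an element $f\in K$ with $f(0)=e$. It also gives $c_v=[f,v]$ and $\kappa_x=\ad(f(x))$. By Proposition \ref{prop:pointwise}, $\theta=\ad(f)$. The element $f$ is unique, because central elements of $G$ are constant maps.

Conversely, $\ad(f)\in\mathcal A$ whenever $f(0)=e$. It commutes with every $s_z$, since $s_z$ fixes $K$ pointwise. Hence $\mathcal A\cong\prod_D\Gamma\times(Z\Gamma)^d$.
\end{proof}

\begin{remark}\label{rmk:exotic}
The formula of Proposition \ref{prop:pointwise} can fail for twisted wreath products. Let $A$ be the additive group of the field $\QQ(t)$, let $\beta$ be multiplication by $t$, and put $B:=\prod_{\QQ_2}A$ with the twisted action of $V$. Let $B^0$ consist of the maps that vanish on some interval $(0,\varepsilon)$.

The group $\Stab_V(0)$ acts on $B/B^0$ through $n(\cdot,0)$. So $B/B^0$ is a $\QQ[t^{\pm1}]$-module, with $t$ acting as any $v\in\Stab_V(0)$ such that $n(v,0)=1$. The class of the indicator function of $\{2^{-k!}\mid k\geq1\}$ is not torsion, and $A$ is an injective $\QQ[t^{\pm1}]$-module. Hence there is a non-zero module morphism $\eta_0:B/B^0\to A$.

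The formula $\eta(b)(v0):=t^{n(v,0)}\eta_0(v^{-1}bv)$ defines a non-zero $V$-equivariant endomorphism of $B$. It does not increase supports, and it vanishes on $\oplus_{\QQ_2}A$. For $\Gamma=A^2$, the map $(a,b)\mapsto(a+\eta(b),b)$ therefore extends to a non-trivial, support-preserving automorphism of $G_V(\beta\times\beta)$ that fixes $\oplus_{\QQ_2}\Gamma$ and $V$ pointwise.
\end{remark}

\end{document}
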